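\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\Km}{\operatorname{Km}}

\begin{document}

\title[Kummer structures from one period matrix]
{Kummer structures from one period matrix -- A short proof of a theorem of
Hosono, Lian, Oguiso and Yau}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hosono, Lian, Oguiso and Yau on the
abelian surfaces with a given Kummer surface. That there can be arbitrarily
many of them is read off from one explicit period matrix.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{\bf Introduction}

All varieties below are smooth, projective and defined over $\C$. We write
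$D(Y)$ for the bounded derived category of coherent sheaves on $Y$, and
equivalences are understood to be $\C$-linear and exact. If $A$ is an abelian
surface, then $\hat A$ is its dual and $\Km A$ is its Kummer surface, the
minimal resolution of $A/\pm1$.

A variety with ample or anti-ample canonical class can be recovered from its
derived category [BO]. An abelian surface in general cannot, because
$D(\hat A)\simeq D(A)$ [Mu1]. Shioda [Sh1, Question 5] asked whether $A$ can be
recovered from $\Km A$. Here too the dual is an obstruction, since
$\Km\hat A\simeq\Km A$ [GH]. This leaves the following question.

\medskip\noindent
{\bf Problem.} Given $A$, which abelian surfaces $B$ satisfy
$\Km B\simeq\Km A$, and how many of them can there be?
\medskip

To state the answer, introduce the set of Fourier--Mukai (FM) partners of $A$
and the set of Kummer structures on a K3 surface $X$:
\begin{align*}
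FM(A)&:=\{\text{varieties } Y \text{ with } D(Y)\simeq D(A)\}/\simeq,\\
\mathcal K(X)&:=\{\text{abelian surfaces } B \text{ with } \Km B\simeq X\}/\simeq .
\end{align*}
As usual, $NS$ denotes the N\'eron--Severi lattice and $\rho$ its rank.

\begin{theorem}[{\bf Main Theorem}; Hosono, Lian, Oguiso and Yau {[HLOY2]}]
Let $X$ be the Kummer surface of an abelian surface $A$.
\begin{enumerate}
\item The sets $\mathcal K(X)$ and $FM(A)$ coincide. They are finite and
contain $\hat A$.
\item Suppose that $\rho(A)=4$, or that $\rho(A)=3$ and $\det NS(A)$ is square
free. Then $\mathcal K(X)=\{A,\hat A\}$.
\item For every $N\ge1$, one can choose $A$ so that $\mathcal K(X)$ has $N$
members whose N\'eron--Severi lattices are pairwise non-isometric. These members
are in particular pairwise non-isomorphic.
\end{enumerate}
\end{theorem}

Most of the work in [HLOY2] goes into assertion 3. The proof there, modelled on
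[Og], has four steps:
\begin{enumerate}
\item[(a)] find $N$ non-isometric lattices of signature $(1,1)$ in one genus;
\item[(b)] embed them in the even unimodular lattice of signature $(3,3)$, and
identify their orthogonal complements by a uniqueness theorem of Nikulin;
\item[(c)] choose a sufficiently general period in the common complement;
\item[(d)] obtain $N$ abelian surfaces from the surjectivity of the period map.
\end{enumerate}
Step (a) uses Iwaniec's theorem on almost-primes [Iw], genus theory and the
Siegel--Brauer formula. The simplest earlier proof known to us is Stellari's
[St1, \S3]. He carries out (a) by an elementary computation of discriminant
forms, and keeps (b), (c) and (d).

Our proof dispenses with this scheme by writing the surfaces down. For a prime
$n>N^4$, they are the tori with period matrices
\[
\begin{pmatrix}1&\sqrt{-1}&t&-t\sqrt{-1}\\ 0&0&1&\sqrt{-2}\end{pmatrix},
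\qquad t=\frac1n,\ \frac2n,\ \dots,\ \frac Nn .
\]
Expanding $dz_1\wedge dz_2$ shows that the transcendental lattice, with its
period, depends only on the \emph{denominator} of $t$. The smallest positive
square in the N\'eron--Severi lattice recovers the \emph{numerator}. Both facts
are checked by hand, with no genus, discriminant form, uniqueness theorem or
period map. The N\'eron--Severi lattices that come out are among those of
[St1], and the choice of a prime $n>N^4$ is also found there.

For assertions 1 and 2 the gain is more modest. We use the same general theorems
on which [HLOY2] rests; they are quoted as Theorems \ref{thm:hodge} and
\ref{thm:nikulin}. Both assertions then follow from one standard extension
lemma, which is the only place where Nikulin's uniqueness theorem enters. The
counting formula of [HLOY1] and derived categories of K3 surfaces are not needed.

Sections 1, 2 and 3 contain the proofs of the three assertions, in order.

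\section{\bf Transcendental lattices and Kummer structures}

This section is devoted to assertion 1.

For a K3 or abelian surface $Y$, let $T(Y):=NS(Y)^\perp\subset H^2(Y,\Z)$ be the
transcendental lattice, and let $\omega_Y\in T(Y)\otimes\C$ be the class of a
non-zero holomorphic two-form. An isometry between transcendental lattices, or
between second cohomology lattices, is a \emph{Hodge isometry} if it matches the
lines $\C\omega$. We write $\simeq_H$ when one exists. For a lattice $L$, let
$l(L)$ be the least number of generators of $L^*/L$, and let $L(2)$ be $L$ with
its form doubled. Clearly $l(L)\le\operatorname{rank}L$. Since $H^2(Y,\Z)$ is
unimodular,
\begin{equation}\label{eq:det}
|T(Y)^*/T(Y)|=|\det T(Y)|=|\det NS(Y)|.
\end{equation}

We quote the following results.

\begin{theorem}\label{thm:hodge}
Let $A$ and $B$ be abelian surfaces.
\begin{enumerate}
\item {\rm ([PS])} K3 surfaces $Y$ and $Z$ are isomorphic if and only if
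$H^2(Y,\Z)\simeq_H H^2(Z,\Z)$.
\item {\rm ([Sh2])} $H^2(B,\Z)\simeq_H H^2(A,\Z)$ if and only if $B$ is
isomorphic to $A$ or to $\hat A$.
\item {\rm ([Ni1]; see also [Mo, \S4])} $T(\Km A)\simeq_H T(A)(2)$.
\item {\rm ([Mu2], [Or]; see [BM, \S5, Theorem 5.1])} A variety $Y$ lies in
$FM(A)$ if and only if it is an abelian surface with $T(Y)\simeq_H T(A)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{[Ni2, Theorem 1.14.4]; see also [Mo, Theorem 2.8]}]
\label{thm:nikulin}
Let $i,j:T\to\Lambda$ be primitive embeddings of a non-degenerate lattice into
an even unimodular lattice. If $i(T)^\perp$ is indefinite of rank at least
$l(T)+2$, then $j=g\circ i$ for some isometry $g$ of $\Lambda$.
\end{theorem}

The next lemma is a familiar consequence; compare [Mo, \S2] and [Mu2, \S6].

\begin{lemma}\label{lem:ext}
Let $Y$ and $Z$ be two K3 surfaces or two abelian surfaces, and assume that
$\rho(Y)\ge l(T(Y))+2$. If $T(Y)\simeq_H T(Z)$, then
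$H^2(Y,\Z)\simeq_H H^2(Z,\Z)$.
\end{lemma}

\begin{proof}
Let $f:T(Y)\to T(Z)$ be a Hodge isometry. The two cohomology lattices are even,
unimodular and of the same indefinite signature, so there is an isometry
$h:H^2(Z,\Z)\to H^2(Y,\Z)$. The lattice $T(Y)^\perp=NS(Y)$ has signature
$(1,\rho(Y)-1)$, and $\rho(Y)\ge2$. Theorem \ref{thm:nikulin}, applied to the
inclusion of $T(Y)$ and to $h\circ f$, gives an isometry $g$ of $H^2(Y,\Z)$
which restricts to $h\circ f$. Then $h^{-1}\circ g$ extends $f$, so it sends
$\C\omega_Y$ to $\C\omega_Z$.
\end{proof}

\begin{proof}[Proof of assertion 1]
By Theorem \ref{thm:hodge}(3), $T(X)$ has rank at most $5$. Hence $l(T(X))\le5$
and $\rho(X)\ge17$, and Lemma \ref{lem:ext} applies to $X$. With Theorem
\ref{thm:hodge}(1) and (3), it gives, for every abelian surface $B$,
\begin{equation}\label{eq:key}
\Km B\simeq X\iff T(\Km B)\simeq_H T(X)\iff T(B)\simeq_H T(A).
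\end{equation}
Thus $\mathcal K(X)=FM(A)$ by Theorem \ref{thm:hodge}(4), and
$\hat A\in\mathcal K(X)$ by Theorem \ref{thm:hodge}(2).

Finiteness follows by the usual argument (cf.\ [BM, Proposition 5.3]). Let
$B\in\mathcal K(X)$ and $S:=NS(B)$. By \eqref{eq:det} and \eqref{eq:key}, the
rank of $S$ and $|\det S|$ do not depend on $B$. There are only finitely many
lattices of given rank and non-zero determinant [Cs, Chapter 9, Theorem 1.1], so
there are finitely many possibilities for $S$. By \eqref{eq:key} again,
$H^2(B,\Z)$ is Hodge isometric to one of the finitely many lattices lying
between $T(A)\oplus S$ and its dual, equipped with the line $\C\omega_A$. By
Theorem \ref{thm:hodge}(2), each of these comes from at most two surfaces $B$.
\end{proof}

\section{\bf Kummer structures in Picard numbers three and four}

For assertion 2 we apply the same lemma to $A$ itself.

\begin{proof}[Proof of assertion 2]
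If $\rho(A)=4$, then $l(T(A))\le\operatorname{rank}T(A)=2$. If $\rho(A)=3$ and
$\det NS(A)$ is square free, then $T(A)^*/T(A)$ has square free order by
\eqref{eq:det}, so it is cyclic and $l(T(A))\le1$. In both cases
$\rho(A)\ge l(T(A))+2$.

Now let $B\in\mathcal K(X)$. By \eqref{eq:key} and Lemma \ref{lem:ext}, we have
$H^2(B,\Z)\simeq_H H^2(A,\Z)$. So $B$ is isomorphic to $A$ or $\hat A$ by
Theorem \ref{thm:hodge}(2). Both of these belong to $\mathcal K(X)$ by
assertion 1.
\end{proof}

\section{\bf Explicit K3 surfaces with many Kummer structures}

We turn to assertion 3.

Put $\alpha:=\sqrt{-1}$ and $\beta:=\sqrt{-2}$. All we use about these numbers
is that they lie in the upper half plane and that $1,\alpha,\beta,\alpha\beta$
are linearly independent over $\Q$. For $t\in\Q$, let $A_t$ be the quotient of
$\C^2$ by the lattice with the positively oriented basis
\[
e_1=\begin{pmatrix}1\\0\end{pmatrix},\quad
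e_2=\begin{pmatrix}\alpha\\0\end{pmatrix},\quad
e_3=\begin{pmatrix}t\\1\end{pmatrix},\quad
e_4=\begin{pmatrix}-t\alpha\\ \beta\end{pmatrix}.
\]
Then $A_0$ is a product of two elliptic curves. Multiplication by the
denominator of $t$ is an isogeny $A_t\to A_0$, so $A_t$ is an abelian surface.

\begin{proposition}\label{prop:main}
Let $t=a/n$, where $a$ and $n$ are coprime positive integers.
\begin{enumerate}
\item Up to Hodge isometry, $T(A_t)$ depends only on $n$.
\item If $n\ge a^4$, then the smallest positive value of $(\eta,\eta)$ for
$\eta\in NS(A_t)$ is $2a^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $v_1,\dots,v_4$ be the basis of $H^1(A_t,\Z)$ dual to $e_1,\dots,e_4$. The
classes $v_{ij}:=v_i\wedge v_j$ with $i<j$ form a basis of $H^2(A_t,\Z)$, and
the square of $\eta=\sum b_{ij}v_{ij}$ is
\begin{equation}\label{eq:form}
(\eta,\eta)=2(b_{12}b_{34}-b_{13}b_{24}+b_{14}b_{23}).
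\end{equation}
The holomorphic two-form $\omega=dz_1\wedge dz_2$ has class
\begin{align*}
\omega&=(v_1+\alpha v_2+tv_3-t\alpha v_4)\wedge(v_3+\beta v_4)\\
&=w_1+\beta w_2+\alpha w_3+\alpha\beta w_4,
\end{align*}
where
\[
w_1:=v_{13},\qquad w_2:=v_{14}+tv_{34},\qquad w_3:=v_{23}+tv_{34},\qquad
w_4:=v_{24}.
\]
By the Lefschetz $(1,1)$ theorem, $NS(A_t)$ consists of the integral classes
orthogonal to $\omega$. The $w_i$ are rational and their coefficients in
$\omega$ are linearly independent over $\Q$. Hence $NS(A_t)$ consists of the
integral classes orthogonal to all four $w_i$, and $T(A_t)$ consists of the
integral classes in their $\Q$-span.

(1) For $c=(c_1,\dots,c_4)\in\Q^4$ we have
\[
\sum c_iw_i=c_1v_{13}+c_2v_{14}+c_3v_{23}+c_4v_{24}+\frac an(c_2+c_3)v_{34}.
\]
Since $a$ is prime to $n$, this class is integral exactly when $c\in\Z^4$ and
$n$ divides $c_2+c_3$. So in the coordinates $c$, using \eqref{eq:form} for the
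square,
\begin{gather*}
T(A_t)=\{c\in\Z^4 : c_2+c_3\equiv0 \bmod n\},\\
(c,c)=2(c_2c_3-c_1c_4),\qquad \omega=(1,\beta,\alpha,\alpha\beta).
\end{gather*}
The numerator $a$ does not occur in this description.

(2) By \eqref{eq:form}, the four equations $(\eta,w_i)=0$ say that
\[
b_{13}=b_{24}=0,\qquad b_{14}=b_{23}=-\frac an\,b_{12}.
\]
Their integral solutions are
\[
\eta=x\,v_{34}+y\,(nv_{12}-av_{14}-av_{23}),\qquad x,y\in\Z,
\]
and for these
\[
(\eta,\eta)=2y(nx+a^2y).
\]
The value $2a^2$ is attained at $(x,y)=(0,1)$. Suppose that
$0<y(nx+a^2y)<a^2$. Both factors are then non-zero integers of absolute value
less than $a^2$, so
\[
n|x|\le|nx+a^2y|+a^2|y|<a^2+a^2(a^2-1)=a^4\le n .
\]
Thus $x=0$, and $y(nx+a^2y)=a^2y^2\ge a^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of assertion 3]
Take a prime $n>N^4$ and put $A:=A_{1/n}$. By Proposition \ref{prop:main}(1) and
\eqref{eq:key}, the surfaces $A_{1/n},A_{2/n},\dots,A_{N/n}$ all belong to
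$\mathcal K(\Km A)$. By Proposition \ref{prop:main}(2), the smallest positive
squares in their N\'eron--Severi lattices are $2,8,\dots,2N^2$. So no two of
these lattices are isometric.
\end{proof}

\noindent
{\bf Remark.} On an abelian surface, a divisor class of positive square is ample
up to sign. Our surfaces are therefore told apart by the least degree of a
polarization. For example, $A_{1/17}$ and $A_{2/17}$ have the same Kummer
surface, and only the first has a principal polarization.

\medskip\noindent
{\bf Remark.} The construction has several antecedents besides [St1], none of
which is used in the proof. The surface $A_{a/n}$ is obtained by gluing two
elliptic curves along their $n$-torsion, a classical operation (see [FK]).
Computing $NS$ and $T$ from a period matrix is also standard; see [SM], the
appendix of [HLOY2], and [St2, \S4], which treats cyclic quotients of a product
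of elliptic curves. Finally, the proof of Proposition \ref{prop:main}(1)
exhibits $T(A_t)$ as the kernel of the character $c\mapsto t(c_2+c_3)\in\Q/\Z$
of $T(A_0)$. The kernel of a character is unchanged when the character is
multiplied by an integer prime to its order. The same mechanism is well known
for Brauer classes and coprime Jacobians of elliptic K3 surfaces; see [MS] and
the references there.

\end{document}
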